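\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\let\oldendproof\endproof
\def\endproof{\qed\oldendproof}

\begin{document}
\title{Three-Bend Orthogonal Drawings with a Constant Number of Layers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We show that every $n$-vertex graph of maximum degree six has a crossing-free three-dimensional orthogonal drawing with at most three bends per edge in a box of size $O(n)\times O(n)\times O(1)$. Earlier three-bend constructions have cubic volume, and earlier constructions with a bounded number of layers have at least four bends per edge. Our drawings use seven layers for simple graphs and ten for multigraphs. Their volume is asymptotically optimal for a bounded number of layers, and for multigraphs the number of bends is optimal as well. The proof orients the edges outside a 2-factor so that, apart from a set of well-separated exceptions, each vertex can be numbered between its two out-neighbors.
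\end{abstract}

\section{Introduction}

A three-dimensional \emph{orthogonal drawing} of a graph places its vertices at distinct points of $\mathbb{Z}^3$ and routes its edges along grid lines, so that no route passes through a vertex and two routes meet only at common endpoints. Such a drawing exists exactly when the maximum degree is at most six. Its \emph{volume} is the number of grid points in its bounding box, and its \emph{layers} are the horizontal grid planes that meet this box. By results going back to Kolmogorov and Barzdin~\cite{KB,Ros,ESW}, the optimal volume for $n$-vertex graphs is $\Theta(n^{3/2})$ in the worst case.

Much less is understood when the edges may have only a few bends. Eades, Symvonis, and Whitesides~\cite{ESW} began the study of the trade-off between bends and volume, and showed that three bends per edge always suffice. No smaller number is known to suffice. Their three-bend drawings have volume $O(n^3)$, and later work reduced the constant but not the exponent~\cite{PT,Wood-diag}. With a fourth bend the situation is very different: Biedl, Johansen, Shermer, and Wood~\cite{BJSW} obtained drawings with three layers and volume $O(n^2)$. These results leave open whether three bends are compatible with a bounded number of layers, or even with subcubic volume.

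In this paper we answer both questions affirmatively. Our multigraphs may have parallel edges but no loops. We prove the following:
\begin{itemize}
\item Every multigraph of maximum degree six has a three-bend drawing with ten layers and volume $O(n^2)$. The drawing can be found in expected polynomial time.
\item Every simple graph of maximum degree six has a three-bend drawing with seven layers and volume $O(n^2)$.
\end{itemize}
Known lower bounds show that, for multigraphs drawn in a bounded number of layers, neither the number of bends nor the order of the volume can be reduced. We do not resolve the \emph{2-bends problem}, which asks whether simple graphs can always be drawn with two bends per edge when the volume is unrestricted.

The main text states the results and outlines the construction. Complete proofs follow in the appendices.

\section{Related work}

The three-bend algorithm of Eades et al.~\cite{ESW} decomposes a 6-regular graph into three directed cycle covers and places the vertices along the diagonal of a cube. Papakostas and Tollis~\cite{PT} gave an incremental algorithm with a smaller cubic volume bound. Wood~\cite{Wood-diag} obtained volume $n^3+o(n^3)$, which is to our knowledge the best published bound for three bends. Wood also proved that two bends suffice for simple graphs of maximum degree five~\cite{Wood-gp}, and that some multigraphs of degree six need three~\cite{Wood-lb}.

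Drawings with a bounded number of layers and quadratic volume were constructed by Closson et al.~\cite{CGJW} with five bends per edge, and by Biedl et al.~\cite{BJSW} with four. As in those constructions, we give each vertex its own grid lines and keep long segments of different directions in different layers. With one bend fewer, however, most of our routes cannot afford to leave a vertex in the wrong direction. This turns the placement of the vertices into a global ordering problem.

The closest predecessor of our solution to that problem is the work of Felsner, Kaufmann, and Valtr~\cite{FKV}. They draw 4-regular graphs in the plane, with crossings, with one bend per edge and one vertex at infinity, under an edge-connectivity condition. To do so they choose a suitable Eulerian orientation and use a discrete harmonic function to place each vertex between its out-neighbors. We use the same two ideas. The use of generic weights to separate the values of such a function is due to Linial, Lov\'asz, and Wigderson~\cite{LLW}, and for directed graphs to Cheriyan and Reif~\cite{CR}. Our version must work without any connectivity assumption, and must keep arbitrarily many exceptional vertices and their out-neighbors apart from one another, so we prove it in full.

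Like the orthogonal polyhedra of Eppstein and Mumford~\cite{EM}, our drawings are obtained by labeling the edges subject to local rules, deriving each coordinate from a separate numbering, and finally replacing coordinates by their ranks.

\section{Islands, roots, and orderings}
\label{sec:order}

Let $H$ be a 4-regular multigraph. For a vertex set $S$, let $d(S)$ be the number of edges with exactly one endpoint in $S$. This number is always even. We define an \emph{island} to be an inclusion-minimal nonempty set with $d(S)\le2$. We will see that distinct islands are disjoint.

In an \emph{Eulerian orientation} of $H$, each vertex has two incoming and two outgoing \emph{arcs}, so exactly $d(S)/2$ arcs leave each set $S$. In particular, at most one arc leaves an island. A \emph{choice of roots} selects one vertex from each island, the \emph{root} of that island, that is not the tail of an arc leaving the island. All other vertices of $H$ are \emph{ordinary}. The out-neighbors of a root lie in its own island, so no arc joins two roots.

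We form a directed graph $D$ as follows. Delete the arcs leaving the roots, and split each root $r$ into two \emph{terminals} $r^-$ and $r^+$, each receiving one of the two arcs that entered $r$.

\begin{theorem}
\label{thm:order}
Every 4-regular multigraph has an Eulerian orientation with the following property. For every choice of roots, listed in any order $r_1,\dots,r_m$, there is an injective real function $y$ on the vertices of $D$ such that
\begin{enumerate}
\item the value of each ordinary vertex lies strictly between the values of its two out-neighbors in $D$, and
\item $y(r_j^\pm)=4j\pm1$, and every ordinary vertex in the island of $r_j$ has its value in the interval $(4j-2,4j+2)$.
\end{enumerate}
\end{theorem}

We call $(4j-2,4j+2)$ the \emph{band} of $r_j$. Distinct roots have disjoint bands.

The obstacle to the first condition is a set of ordinary vertices whose outgoing arcs all lead to one vertex, since the lowest and the highest vertex of the set need different exits. In Appendix~I we use an uncrossing argument to find an orientation without such sets. In Appendix~II we make each value a weighted average of the values of its out-neighbors. By putting almost all of the weight on a spanning forest, we pull each island into the band of its root.

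\section{Drawings of multigraphs}

We measure the sides of a box by the number of grid points along them.

\begin{theorem}
\label{thm:multi}
Every $n$-vertex multigraph of maximum degree six has an orthogonal drawing with at most three bends per edge in a $(2n+4)\times(2n+4)\times10$ box.
\end{theorem}

To outline the proof, assume that the graph is 6-regular, and split it into a 2-factor $F$ and a 4-regular graph $H$. We fold each cycle of $F$ along the $x$-axis, so that adjacent vertices have nearby $x$-coordinates, and we take the $y$-coordinates from Theorem~\ref{thm:order}. An ordinary vertex uses its two $x$-directions for the edges of $F$, its two $y$-directions for its outgoing arcs, and its two $z$-directions for its incoming arcs. Because the vertex lies between its out-neighbors, both outgoing arcs can start directly towards their heads. An arc between ordinary vertices then turns vertically to a layer reserved for $x$-parallel segments, follows that layer, and turns vertically into its head.

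A root exchanges the roles of its $y$- and $z$-directions. The routes at a root need long segments of both horizontal directions within one layer. These segments stay in the band of the root, so all roots can share a few additional layers. The details are in Appendices III--V.

The following lower bounds are known~\cite{Wood-lb,Ros}. We include their short proofs in Appendix~V.

\begin{theorem}
\label{thm:lower}
Some multigraph of maximum degree six has no orthogonal drawing with at most two bends per edge. There are simple 6-regular graphs with arbitrarily many vertices $n$ whose drawings with $h$ layers have volume $\Omega(n^2/h)$, regardless of the number of bends.
\end{theorem}

\section{Drawings of simple graphs}

\begin{theorem}
\label{thm:simple}
Every simple $n$-vertex graph of maximum degree six has an orthogonal drawing with at most three bends per edge in a $2N\times\lfloor7N/5\rfloor\times7$ box, where $N=n+42$.
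\end{theorem}

In Theorem~\ref{thm:multi}, three layers hold the roots and three hold the ordinary vertices. In a simple graph every island has at least five vertices. This leaves enough freedom to choose roots that are pairwise nonadjacent in $F$, and such roots can share one layer. Moreover, no arc is parallel to an edge of $F$, which allows two layers to hold all the ordinary vertices. The proof is also in Appendices III--V.

\section{Algorithms}

The proof of Theorem~\ref{thm:multi} gives the following procedure.
\begin{enumerate}
\item Extend the input to a 6-regular multigraph and remove a 2-factor $F$.
\item Find the islands of the remaining graph, orient it, and choose roots.
\item Fold the cycles of $F$ to determine the $x$- and $z$-coordinates.
\item Choose small random weights and solve a linear system to determine the $y$-coordinates. Repeat this step if the out-neighbors of some ordinary vertex receive equal values.
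\item Route each edge by one of four fixed patterns, and replace the coordinates by their ranks.
\end{enumerate}

\begin{theorem}
\label{thm:alg}
The drawing of Theorem~\ref{thm:multi} can be constructed in expected polynomial time.
\end{theorem}

We analyze these steps in Appendix~VI.

\section{Conclusions}

We have reduced the volume of three-bend orthogonal drawings from cubic to quadratic, and shown that three is exactly the number of bends per edge needed to draw all multigraphs of maximum degree six in a bounded number of layers. Several questions remain:
\begin{itemize}
\item A vertex of degree six needs three layers, and three layers suffice with four bends~\cite{BJSW}. For three-bend drawings of simple graphs, the optimal number of layers now lies between three and seven. What is it?
\item Does every graph of maximum degree six have a three-bend drawing of volume $o(n^2)$? By Theorem~\ref{thm:lower}, the number of layers would have to grow with $n$.
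\item Is there a family of simple graphs for which two bends per edge and a bounded number of layers cannot be achieved together?
\item Can the ordering of Theorem~\ref{thm:order} be found in linear time?
\end{itemize}

\section*{Appendix I: Eulerian orientations}

Throughout this appendix $H$ is a 4-regular multigraph. We use the standard inequality
\begin{equation}
\label{eq:posi}
d(S\setminus T)+d(T\setminus S)\le d(S)+d(T),
\end{equation}
which holds in every multigraph because each edge contributes at least as much to the right side as to the left.

\begin{lemma}
\label{lem:islands}
Distinct islands are disjoint. Every island has at least two vertices, and at least five if $H$ is simple.
\end{lemma}

\begin{proof}
If distinct islands $S$ and $T$ intersect, then $S\setminus T$ and $T\setminus S$ are nonempty proper subsets of islands. Each is therefore left by at least four edges, contradicting~(\ref{eq:posi}). A single vertex is left by four edges. In a simple graph, a set of $k$ vertices with $1\le k\le4$ is left by at least $k(5-k)\ge4$ edges.
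\end{proof}

Call a vertex set \emph{free} if it contains no island. Subsets of free sets are free, and every nonempty free set $S$ has $d(S)\ge4$. A \emph{pocket} at a vertex $w$ is a free set $S$, not containing $w$, such that $d(S)=4$ and exactly two edges join $S$ to $w$. A pocket partitions the four edges at $w$ into two pairs: those that go to $S$ and those that do not.

\begin{lemma}
\label{lem:pockets}
All pockets at $w$ determine the same partition.
\end{lemma}

\begin{proof}
Suppose that pockets $S$ and $T$ determine different partitions. Then exactly one edge at $w$ goes to $S\cap T$, exactly one to $S\setminus T$, and exactly one to $T\setminus S$. Let $d'$ be the cut function of $H-w$. We have $d'(S)=d'(T)=2$. The two differences are nonempty and free, so $d'(S\setminus T)\ge3$ and $d'(T\setminus S)\ge3$. This contradicts~(\ref{eq:posi}) for $H-w$.
\end{proof}

At each vertex, pair the edges according to Lemma~\ref{lem:pockets}, or arbitrarily if there is no pocket. Following the pairs decomposes $H$ into closed trails, and we direct each trail consistently. The result is an Eulerian orientation in which each pair consists of one incoming and one outgoing arc. We use this orientation from now on. Fix any choice of roots, and define $D$ as in Section~\ref{sec:order}.

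\begin{lemma}
\label{lem:exits}
In $D$, every nonempty set $S$ of ordinary vertices has at least two distinct out-neighbors outside $S$. In particular, the two out-neighbors of an ordinary vertex are distinct.
\end{lemma}

\begin{proof}
The set $S$ contains no root, so it is free, and $d(S)/2\ge2$ arcs leave it. Suppose that they all have the same head $w$ in $D$. A terminal has only one incoming arc, so $w$ is ordinary. Since $w$ has only two incoming arcs, $d(S)=4$.

Let $c\ge2$ be the number of edges of $H$ between $S$ and $w$. The set $S\cup\{w\}$ is also free, so $4\le d(S\cup\{w\})=8-2c$, and hence $c=2$. Thus $S$ is a pocket at $w$ whose two edges both enter $w$. This is impossible, because these edges were paired at $w$.
\end{proof}

\begin{lemma}
\label{lem:reach}
Every vertex of an island $I$ has a directed path within $I$ to the root of $I$.
\end{lemma}

\begin{proof}
Let $S$ consist of the vertices of $I$ with no such path. It omits the root, so it is a proper subset of $I$. No arc goes from $S$ to $I\setminus S$, and at most one arc leaves $I$. Therefore $d(S)\le2$, and the minimality of $I$ forces $S$ to be empty.
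\end{proof}

\section*{Appendix II: From orientations to orderings}

Let $U$ be the set of ordinary vertices and $T$ the set of terminals. A \emph{selection} chooses one outgoing arc of $D$ at each vertex of $U$. It is \emph{acyclic} if following the chosen arcs from any vertex leads to a terminal.

\begin{lemma}
\label{lem:selection}
There is an acyclic selection that leads each ordinary vertex of an island to one of the two terminals of that island's root.
\end{lemma}

\begin{proof}
At an ordinary vertex of an island, choose the first arc of a shortest directed path within the island to its root. Such a path exists by Lemma~\ref{lem:reach}. Every other vertex of $U$ can also reach a terminal, since otherwise the vertices that cannot would violate Lemma~\ref{lem:exits}. At each of these vertices, choose the first arc of a shortest path to a terminal or to a vertex of an island.
\end{proof}

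For $v\in U$, let $p(v)$ be the out-neighbor chosen by this selection, and let $q(v)$ be the other out-neighbor.

\begin{lemma}
\label{lem:separate}
For each $v\in U$, some acyclic selection leads $p(v)$ and $q(v)$ to different terminals.
\end{lemma}

\begin{proof}
We claim that $D$ has two vertex-disjoint paths from $\{p(v),q(v)\}$ to $T$, where paths of length zero are allowed. If not, Menger's theorem gives a set $Z$ of at most one vertex that meets all paths from $\{p(v),q(v)\}$ to $T$. The vertices reachable from $\{p(v),q(v)\}\setminus Z$ in $D-Z$ form a nonempty subset of $U$ whose outside out-neighbors all belong to $Z$. This contradicts Lemma~\ref{lem:exits}.

Select the arcs of the two paths, and at every other vertex $u\in U$ select the arc to $p(u)$. A walk along selected arcs follows $p$ until it reaches a terminal or one of the two paths. In the latter case it follows that path to its terminal. The selection is therefore acyclic, and it has the required property.
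\end{proof}

\noindent\emph{Proof of Theorem~\ref{thm:order}.}
Fix the values $y(r_j^\pm)=4j\pm1$. For $\lambda\in[0,1]^U$, consider the linear system
\begin{equation}
\label{eq:harmonic}
y(v)=(1-\lambda_v)\,y(p(v))+\lambda_v\,y(q(v))\qquad(v\in U).
\end{equation}
Let $Q(\lambda)$ be its determinant. By Cramer's rule, for each $v\in U$ there is a polynomial $P_v$ of degree at most $|U|$ such that, whenever $Q(\lambda)\ne0$,
\[
y(p(v))-y(q(v))=P_v(\lambda)/Q(\lambda).
\]
A point $\lambda\in\{0,1\}^U$ describes a selection. If that selection is acyclic, the system is triangular with unit diagonal in a suitable order of the vertices. Then $Q(\lambda)=1$, and each vertex receives the value of the terminal to which it is led. Lemma~\ref{lem:separate} therefore shows that no $P_v$ is the zero polynomial.

Consequently there are points $\lambda\in(0,1)^U$, arbitrarily close to $0$, at which $Q\prod_vP_v$ does not vanish. At such a point, each $y(v)$ is a strict convex combination of two different numbers, which gives the first condition. At $\lambda=0$, each ordinary vertex in the island of $r_j$ has value $4j-1$ or $4j+1$ by Lemma~\ref{lem:selection}. By continuity, the second condition holds when $\lambda$ is close enough to $0$. Finally, all conditions on the ordinary vertices are strict inequalities, so a small perturbation of their values makes $y$ injective.\qed

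\section*{Appendix III: Folding the 2-factor}

Let $G$ be a 6-regular multigraph on $N$ vertices. By Petersen's theorem~\cite{Pet}, every regular multigraph of positive even degree has a spanning 2-regular subgraph. Let $F$ be such a subgraph of $G$; its cycles may have length two. We call its edges \emph{cycle edges}. The remaining edges form a 4-regular multigraph $H$, which we orient as in Appendix~I. The word \emph{arc} always refers to an edge of $H$.

Given a choice of roots, a \emph{frame} consists of a direction for each cycle of $F$, a sign $\sigma(a)\in\{-1,1\}$ for each arc $a$, a \emph{height} $z(v)\in[-1,1]$ for each vertex, and pairwise distinct real \emph{abscissas} $x(v)$ and $x(e)$ for all vertices and cycle edges. We require the following properties.
\begin{description}
\item[(F1)] The two arcs entering any vertex have opposite signs, as do the two arcs leaving any root.
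\item[(F2)] The abscissa of each vertex $v$ lies between the abscissas of its two cycle edges. We call the closed interval between these two numbers the \emph{span} $J(v)$.
\item[(F3)] No root has the same height as an ordinary vertex. Distinct ordinary vertices of equal height have spans with disjoint interiors.
\item[(F4)] If an arc $a$ goes from $v$ to $w$, both are ordinary, and $x(v)\in J(w)$, then $\sigma(a)(z(v)-z(w))>0$.
\item[(F5)] If a cycle edge $e$ is directed from a root $r$ to a root $r'$, then $x(r)$ and $x(e)$ lie on the same side of $x(r')$. Moreover, the height of $r$ differs from that of $r'$ and from that of every root whose abscissa lies strictly between $x(r)$ and $x(r')$.
\end{description}

Both of our frames use the same folding of a cycle. If the cycle has length $k\ge2$, label its vertices $u_0,\dots,u_{k-1}$ so that its edges are
\[
e_0=u_0u_1,\qquad e_j=u_{j-1}u_{j+1}\quad(1\le j\le k-2),\qquad e_{k-1}=u_{k-2}u_{k-1}.
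\]
That is, the cycle visits the even indices in increasing order and then the odd indices in decreasing order. Set $x(e_j)=j$. Then
\[
J(u_i)=[i-1,i+1]\cap[0,k-1].
\]
For $0\le i\le k-2$, the \emph{gap} $g_i=(i,i+1)$ is contained in the spans of $u_i$ and $u_{i+1}$ and is disjoint from all other spans. We always place a vertex in a gap of its own span, which ensures (F2). At the end we translate the cycles into disjoint intervals of the $x$-axis.

To choose the signs, we use the fact that the union of two matchings is bipartite. Thus, given two families of disjoint pairs of arcs, we can assign signs so that every pair in either family has opposite signs. The first family will always consist of the pairs of arcs with a common head in $H$.

\begin{lemma}
\label{lem:frame-simple}
If $G$ is simple, then some choice of roots has a frame with at most three distinct heights.
\end{lemma}

\begin{proof}
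Haxell's theorem~\cite{Hax} states that, given disjoint vertex sets of size at least $2\Delta$ in a graph of maximum degree $\Delta$, there is an independent set containing one vertex from each of them. By Lemma~\ref{lem:islands}, each island has at least four vertices that are eligible to be its root. Applying the theorem to $F$, we choose roots no two of which are joined by a cycle edge. Then (F5) is vacuous, and we may direct the cycles arbitrarily.

For the second family, take the pairs of arcs with a common tail. This gives (F1). Give all roots height $0$, and set $z(u_i)=(-1)^i$ for ordinary $u_i$. This gives (F3).

Place $u_0$ in $g_0$ and $u_{k-1}$ in $g_{k-2}$. For $0<i<k-1$, exactly one arc leaving $u_i$ has sign $-(-1)^i$. If its head is $u_{i+1}$, place $u_i$ in $g_{i-1}$. Otherwise place $u_i$ in $g_i$.

To verify (F4), let $a$ go from $v=u_i$ to $w$, where both are ordinary and $x(v)\in J(w)$. Then $w$ is the other vertex whose span contains the gap of $v$, so $z(w)=-z(v)$. If $i$ were $0$ or $k-1$, then $a$ would be parallel to a cycle edge, contrary to simplicity. For other values of $i$, the choice of gap rules out $\sigma(a)=-z(v)$. Hence $\sigma(a)=z(v)$, as required.
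\end{proof}

\begin{lemma}
\label{lem:frame-multi}
For any $G$, every choice of roots has a frame with at most six distinct heights.
\end{lemma}

\begin{proof}
Direct each cycle so that $e_{k-1}$ goes from $u_{k-1}$ to $u_{k-2}$. The tail of $e_0$ is then $u_0$ if $k$ is even and $u_1$ if $k$ is odd. Call $u_{2i}$ and $u_{2i+1}$ \emph{partners}, and place both in $g_{2i}$. If $k$ is odd, place the remaining vertex $u_{k-1}$ in $g_{k-2}$. Arrange the vertices from left to right in order of index, except that $u_1$ precedes $u_0$ when $k$ is odd.

For each of $e_0$ and $e_{k-1}$, the abscissa of the tail lies between those of the edge and the head. For every other cycle edge, the abscissa of the edge lies between those of its endpoints. In both cases the first part of (F5) holds.

By Lemma~\ref{lem:exits}, two ordinary vertices are joined by at most one arc in each direction. For the second family, take the pair of arcs leaving each root, together with each pair of oppositely directed arcs between ordinary partners. These pairs are disjoint, and the resulting signs satisfy (F1).

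The hypothesis of (F4) can hold only for an arc between partners or, when $k$ is odd, for an arc from $u_{k-1}$ to $u_{k-2}$. In each case (F4) prescribes which endpoint is higher. Oppositely directed arcs between ordinary partners have opposite signs, so their prescriptions agree. Where there is no prescription for one of these pairs of vertices, we make one arbitrarily.

We now assign the heights \emph{low}, \emph{middle}, and \emph{high} so that the prescriptions are met and consecutively indexed vertices have different heights. If $k$ is odd, make $u_{k-2}$ middle, and make each of $u_{k-3}$ and $u_{k-1}$ low or high as prescribed. Process the remaining pairs of partners from right to left. If $u_{2i+1}$ is to be higher than $u_{2i}$, make $u_{2i}$ low, and make $u_{2i+1}$ middle or high, avoiding the height of $u_{2i+2}$ if that vertex exists. The opposite prescription is handled symmetrically.

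Finally, move the roots to three new heights, indexed by the residues modulo three. This gives (F3) and (F4). Assign to $u_i$ the residue of $i$, except that for odd $k\ge5$ we assign $1$ to $u_0$ and $2$ to $u_1$. Each root takes the height indexed by its residue.

For the second part of (F5), it suffices that the tail of each cycle edge differs in residue from the head and from every vertex between them. For $k$ even and for $k=3$, the vertices concerned belong to a set of three consecutive indices, so this holds. For odd $k\ge5$, the same reasoning applies to all edges other than $u_1\to u_0$, $u_0\to u_2$, and $u_3\to u_1$. The first four vertices from the left are $u_1,u_0,u_2,u_3$, with residues $2,1,2,0$, so the condition holds for these three edges as well.
\end{proof}

\section*{Appendix IV: From frames to drawings}

Fix a frame. List the roots in order of increasing abscissa, and let $y$ be the function given by Theorem~\ref{thm:order}. The bands thus have the same order as the abscissas of their roots.

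We next define $y$ at the roots. Suppose that the cycle edge $e$ leaving a root $r$ leads to another root $r'$. The \emph{facing terminal} $t$ of $r$ is $r^+$ if $x(r')>x(r)$, and $r^-$ otherwise. Let $v$ be the tail of the arc entering $t$. We say that $r$ is \emph{shifted} if $x(v)$ and $x(e)$ lie on the same side of $x(r)$, and in that case we set $y(r)=y(t)$. For every root that is not shifted, including every root whose outgoing cycle edge leads to an ordinary vertex, we choose an unused value $y(r)$ strictly between $y(r^-)$ and $y(r^+)$.

For a cycle edge $e$, let $\xi(e)=x(r)$ if $e$ leaves a shifted root $r$, and let $\xi(e)=x(e)$ otherwise. If exactly one endpoint of $e$ is ordinary, that endpoint is the \emph{carrier} of $e$. Otherwise the carrier is the tail of $e$.

Writing arguments as subscripts, we place each vertex $v$ at $(x_v,y_v,z_v)$ and route the edges as follows. Segments of length zero are omitted.
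\begin{description}
\item[Type A.] An arc of sign $\sigma$ from an ordinary vertex $v$ to an ordinary vertex $w$:
\[
v\to(x_v,y_w,z_v)\to(x_v,y_w,2\sigma)\to(x_w,y_w,2\sigma)\to w.
\]
\item[Type B.] An arc from an ordinary vertex $v$ to a root $r$, entering the terminal $t$ in $D$:
\[
v\to(x_v,y_t,z_v)\to(x_v,y_t,z_r)\to(x_r,y_t,z_r)\to r.
\]
\item[Type C.] An arc of sign $\sigma$ from a root $r$ to a vertex $w$, which is ordinary and belongs to the island of $r$:
\[
r\to(x_r,y_r,3\sigma)\to(x_r,y_w,3\sigma)\to(x_w,y_w,3\sigma)\to w.
\]
\item[Type D.] A cycle edge $e$ with carrier $v$ and other endpoint $w$:
\[
v\to(\xi_e,y_v,z_v)\to(\xi_e,y_w,z_v)\to(\xi_e,y_w,z_w)\to w.
\]
\end{description}
Each route is a simple axis-parallel path with at most three bends. We call its $x$-parallel segments \emph{rows}, its $y$-parallel segments \emph{rails}, and its $z$-parallel segments \emph{columns}. A \emph{conflict} is a point shared by two routes that is not a common endpoint of them.

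\begin{lemma}
\label{lem:rails}
No two rails conflict. A rail that has the height of a root $r$, and whose $y$-range meets the band of $r$, belongs either to an arc entering $r$ or to a cycle edge carried by $r$.
\end{lemma}

\begin{proof}
We identify a $y$-parallel line by its abscissa and height. The rails lie on the following distinct lines.
\begin{itemize}
\item For ordinary $v$, the line $(x_v,z_v)$ contains the first segments of the two arcs leaving $v$. They leave $v$ in opposite directions by Theorem~\ref{thm:order}.
\item For a root $r$, the line $(x_r,z_r)$ contains two rails that leave $r$ in opposite directions. If $r$ is not shifted, they extend to $y(r^-)$ and $y(r^+)$. If $r$ is shifted, one extends to the value of its non-facing terminal, and the other belongs to its outgoing cycle edge.
\item For a root $r$, each of the lines $(x_r,3)$ and $(x_r,-3)$ contains one rail, whose $y$-range lies in the band of $r$.
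\item For a cycle edge $e$ that does not leave a shifted root, with carrier $v$, the line $(x_e,z_v)$ contains the rail of $e$.
\end{itemize}
This proves the first statement.

By (F3), a rail at the height of a root is either the last segment of an arc entering a root $s$ or the rail of a cycle edge from a root $s$ to a root $s'$. In both cases its height is $z_s$. In the first case it stays within the band of $s$. In the second it meets only the bands of $s$, of $s'$, and of the roots between them. By (F5), $s$ is the only one of these roots with height $z_s$.
\end{proof}

Every row and column lies in one of the planes $\Pi_a=\{y=y_a\}$, where $a$ is a vertex or a terminal. It remains to exclude conflicts in these planes. A rail can meet a column only if they have the same abscissa, and it can meet a row only if they have the same height. We will also use the following consequence of the list above. If an arc leaving an ordinary vertex $v$ has a column at abscissa $x_v$, then the only rail of that abscissa reaching the plane of the column is the rail of the same arc.

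\begin{lemma}
\label{lem:plane-ordinary}
There is no conflict in the plane $\Pi_w$ of an ordinary vertex $w$.
\end{lemma}

\begin{proof}
The rows and columns in this plane form four paths starting at $w$. Two belong to the cycle edges at $w$. They consist of rows at height $z_w$ leading to the two ends of $J(w)$, each possibly followed by a column within $-1\le z\le1$. By (F1), the other two belong to one incoming arc of each sign $\sigma$. For Type~A, the path consists of a column from $w$ to height $2\sigma$, a row, and a column at the abscissa of the tail $v$ returning to height $z_v$. For Type~C, it consists of a column from $w$ to height $3\sigma$ and a row.

The two columns at $x_w$ leave $w$ in opposite directions. All other columns have distinct abscissas, because two Type~A arcs entering $w$ have different tails by Lemma~\ref{lem:exits}. The two rows at height $z_w$ leave $w$ in opposite directions, and the other rows have distinct heights. The row of the arc of sign $\sigma$ lies in $\sigma z\ge2$, whereas the other three paths lie in $\sigma z\le1$. Thus the only remaining possibility for a conflict among the four paths is that a Type~A column at $x_v$ meets a row at height $z_w$. This would require $x_v\in J(w)$. But then (F4) shows that the column, which extends from $z_v$ to $2\sigma$, does not contain height $z_w$.

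Now consider the rails. Those at abscissa $x_w$ meet $\Pi_w$ only at their endpoint $w$. At the abscissa of any other column, the only rail meeting $\Pi_w$ belongs to the same route as the column. There are no rails at heights $\pm2$. If there is a row at height $3\sigma$, it belongs to an arc from a root $r$ whose band contains $y_w$. The only rail at that height in that band belongs to the same arc.

Finally, by (F3), a rail at height $z_w$ has its abscissa in $J(u)$ for some ordinary vertex $u$ of the same height, where $u$ is the tail of its arc or the carrier of its cycle edge. If $u=w$, the abscissa is $x_w$ or an endpoint of $J(w)$. If $u\ne w$, then by (F3) it is not in the interior of $J(w)$. A rail whose abscissa is an endpoint of $J(w)$ belongs to the cycle edge whose row ends there. None of these cases gives a conflict.
\end{proof}

\begin{lemma}
\label{lem:plane-terminal}
If $t$ is a terminal of a root $r$ and $y_t\ne y_r$, there is no conflict in $\Pi_t$.
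\end{lemma}

\begin{proof}
Let $v$ be the tail of the arc entering $t$. The plane contains just one column and one row, both belonging to this arc. The column has abscissa $x_v$, so it meets no rail of another route. The row extends from $x_v$ to $x_r$ at height $z_r$.

By Lemma~\ref{lem:rails}, we need only consider the two rails on the line $(x_r,z_r)$ and, if $r$ is not shifted, the rail of a cycle edge $e$ carried by $r$. Of the first two, one belongs to our arc and the other leads away from $\Pi_t$. The rail of $e$ reaches $\Pi_t$ only if $t$ is the facing terminal. In that case, since $r$ is not shifted, $x_e$ and $x_v$ lie on opposite sides of $x_r$, and the rail misses the row.
\end{proof}

\begin{lemma}
\label{lem:plane-root}
There is no conflict in the plane $\Pi_r$ of a root $r$.
\end{lemma}

\begin{proof}
The rows and columns again form four paths starting at $r$. By (F1), two of them are the columns from $r$ to heights $3$ and $-3$. Each of the other two is a row at height $z_r$, possibly followed by a column.

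Let $e'$ and $e$ be the cycle edges entering and leaving $r$. One row belongs to $e'$ and ends at $\xi_{e'}$, which by (F5) lies on the same side of $x_r$ as $x_{e'}$. If $r$ is not shifted, the other row belongs to $e$ and ends at $x_e$. If $r$ is shifted, the other row belongs to the arc entering the facing terminal. It ends at the abscissa $x_v$ of that arc's tail, which lies on the same side of $x_r$ as $x_e$. By (F2), the two rows lead in opposite directions, so the four paths meet only at $r$.

A rail at abscissa $x_r$ either ends at $r$ or meets the column of its own route at height $\pm3$. By Lemma~\ref{lem:rails}, the only other rail at height $z_r$ that can meet $\Pi_r$ is that of $e$, which meets its own row. The remaining columns have abscissas of three possible kinds: that of $e$ or $e'$, that of the ordinary vertex $v$, or that of a shifted root $s$ at the tail of $e'$. In the first two cases, the only rail of that abscissa meeting $\Pi_r$ belongs to the same route as the column. This is also true in the third case, because all rails at abscissa $x_s$ other than that of $e'$ stay within the band of $s$.
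\end{proof}

\begin{corollary}
\label{cor:drawing}
If $H$ has $m$ islands and there is a frame with $\ell$ distinct heights, then $G$ has an orthogonal drawing with at most three bends per edge in a $2N\times(N+2m)\times(\ell+4)$ box.
\end{corollary}

\begin{proof}
By Lemmas~\ref{lem:rails}--\ref{lem:plane-root} there are no conflicts. In particular, no route passes through a vertex other than its endpoints, as it would conflict with the routes ending there. The vertices and bends use at most $2N$ different $x$-coordinates, $N+2m$ different $y$-coordinates, and $\ell+4$ different $z$-coordinates. Replace the coordinates on each axis by their ranks. This replacement extends to a strictly increasing bijection of each axis, so it preserves axis-parallel segments and their disjointness.
\end{proof}

\section*{Appendix V: Upper and lower bounds}

\noindent\emph{Proof of Theorem~\ref{thm:multi}.}
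Add edges between distinct vertices of degree less than six for as long as possible. If such a vertex $v$ remains, it is the only one, so its degree is $6-2c$ for some $c\in\{1,2,3\}$. Add two new vertices, join each to $v$ by $c$ edges, and join them to each other by $6-c$ edges. We obtain a 6-regular multigraph on $N\le n+2$ vertices.

By Lemma~\ref{lem:islands} we have $m\le N/2$. Lemma~\ref{lem:frame-multi} and Corollary~\ref{cor:drawing} give a drawing in a $2N\times2N\times10$ box, from which we delete the added vertices and edges.\qed

\medskip
\noindent\emph{Proof of Theorem~\ref{thm:simple}.}
Add edges between nonadjacent vertices of degree less than six for as long as possible. The remaining vertices of degree less than six form a clique of some size $k\le6$. Their total deficiency is even and at most $k(7-k)\le12$. For every two units of deficiency, add a copy of $K_7$ with one edge removed, and join each of its two degree-five vertices to a vertex that is still deficient. We obtain a simple 6-regular graph on at most $n+42$ vertices.

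By Lemma~\ref{lem:islands}, the number of islands is at most one fifth of the number of vertices. The result follows from Lemma~\ref{lem:frame-simple} and Corollary~\ref{cor:drawing}.\qed

\medskip
\noindent\emph{Proof of Theorem~\ref{thm:lower}.}
Suppose that two vertices $u$ and $v$ are joined by six routes, each with at most two bends. All six directions are used at both vertices. By symmetry assume that $x_u<x_v$. The route leaving $u$ in the negative $x$-direction must turn, follow one perpendicular segment, and then travel in the positive $x$-direction. Hence $u$ and $v$ differ in exactly one other coordinate, and we may assume that $y_u<y_v$ and $z_u=z_v$. This route passes through $(x_u,y_v,z_u)$. The same reasoning shows that the route leaving $v$ in the positive $y$-direction passes through that point. The two routes are distinct, which is a contradiction.

For the second statement, there is a constant $c>0$ such that, for all large $n$, some simple 6-regular graph on $n$ vertices has at least $cn$ edges leaving every set of $\lfloor n/2\rfloor$ vertices~\cite{Bol}. Draw such a graph in an $A\times B\times h$ box. Order the grid points of the box lexicographically, and take an initial segment containing exactly $\lfloor n/2\rfloor$ vertices. At most $Bh+h+1\le3Bh$ unit grid segments of the box leave this initial segment, so $3Bh\ge cn$. Symmetrically $3Ah\ge cn$, and hence $ABh\ge c^2n^2/(9h)$.\qed

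\section*{Appendix VI: Algorithmic details}

\noindent\emph{Proof of Theorem~\ref{thm:alg}.}
A 2-factor can be found by orienting the edges along Euler tours and taking a perfect matching in the resulting regular bipartite graph of tails and heads.

Every island induces a connected subgraph of $H$, by minimality. So does every pocket, because each of its components is free and is therefore left by at least four edges. Thus we can list all islands and pockets in polynomial time by examining the components obtained from $H$ by deleting at most four edges. The orientation, the roots, the frame of Lemma~\ref{lem:frame-multi}, and the selection of Lemma~\ref{lem:selection} can then be constructed as in their proofs.

To find $y$, choose each $\lambda_v$ independently and uniformly from
\[
\{\,i/(4N^4) : 1\le i\le2N^2\,\}.
\]
Consider the random walk that moves from $v$ to $q(v)$ with probability $\lambda_v$, and to $p(v)$ otherwise. It reaches a terminal with probability one. Hence (\ref{eq:harmonic}) has a unique solution, in which $y(v)$ is the expected value of the terminal reached from $v$. The path from $v$ that follows $p$ has at most $N$ arcs, so the walk deviates from it with probability at most $1/(2N)$. The values of the terminals differ by less than $2N$. Therefore $y(v)$ differs by less than one from the value at the end of this path, and the second condition of Theorem~\ref{thm:order} holds.

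The first condition holds unless the nonzero polynomial $\prod_vP_v$, of degree at most $N^2$, vanishes at $\lambda$. A nonzero polynomial of degree at most $k$ vanishes with probability at most $k/K$ when its variables are chosen independently and uniformly from $K$ values~\cite{Sch}. Each trial therefore succeeds with probability at least $1/2$. A trial solves a rational linear system whose coefficients have $O(\log N)$ bits, which can be done exactly in polynomial time. We break any remaining ties arbitrarily, since they affect none of the strict inequalities. The routes and the ranks of their coordinates are then computed directly.\qed

\end{document}
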